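\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathscr{T}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DMc}{\mathrm{DM}_c}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Kar}{\mathfrak{R}}
\newcommand{\SE}{\mathfrak{Ext}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Mod}{Mod}
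\newcommand{\tri}[3]{#1\to #2\to #3\xrightarrow{+1}}

\title{Phantom maps and weights\\ on Beilinson motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compute the number of cones needed to build all Beilinson motives over a scheme $S$ from sums of constructible ones. If $S$ has cardinality $\aleph_n$, this number is $n+1$, with one exception: when $S$ consists of points algebraic over finite fields, it is $0$ if and only if the conjectures of Beilinson and Parshin hold. It follows that H\'ebert's description of the weight structure on all Beilinson motives is valid exactly for bases of cardinality less than $\aleph_\omega$. We also determine the bases over which Brown--Adams representability holds, for motives and for motivic spectra. Over $\mathbb{C}$ it fails for morphisms, and for objects it is equivalent to the continuum hypothesis.
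\end{abstract}

\tableofcontents

\section*{Introduction.}
\addcontentsline{toc}{section}{Introduction.}

In \cite{He}, H\'ebert constructs a weight structure on the category $\DM(S)$ of Beilinson motives and on its subcategory $\DMc(S)$ of constructible objects; see also Bondarko \cite{Bo1}. His treatment of the large category rests on the assertion that every motive is a retract of a finite extension of sums of constructible motives (\cite[\S 2, item 8]{He}). Compact generation does not imply this. One is led to ask when it is true, and how many extensions are needed. We call this number $\delta(S)$.

A related question comes from the theorem of Voevodsky \cite{Vo} and Naumann--Spitzweck \cite{NS}: over a countable base, cohomology theories on compact motivic spectra and their natural transformations are representable. One would like to know what happens over other bases, for instance over $\mathbb{C}$.

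The first part concerns triangulated categories. It recalls the known upper bounds and computes a projective dimension over an exterior algebra (Proposition \ref{prop.ext}). The second part lists the properties of motives that we use. The new results are in the third part. We show that $\delta(S)=n+1$ when $S$ has cardinality $\aleph_n$, unless all its residue fields are algebraic over finite fields (Theorem \ref{thm.main}). In that remaining case, an argument with weights shows that $\delta(S)=0$ is equivalent to the conjectures of Beilinson and Parshin (Theorem \ref{thm.zero}). We deduce that H\'ebert's assertion, and his formulas for the large weight structure, hold if and only if $|S|<\aleph_\omega$ (Corollary \ref{cor.W}). The existence of that weight structure and his results on constructible motives are not in question. Finally, representability holds for natural transformations if and only if $|S|=\aleph_0$, and for theories if and only if $|S|\leqslant\aleph_1$ (Theorem \ref{thm.brown}).

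The link between homological dimension and cardinality is due to Osofsky \cite{Os}. Its consequences for derived categories of rings were found by Neeman \cite{Ne2}, Beligiannis \cite{Be} and Christensen--Keller--Neeman \cite{CKN}. Our main example is an uncountable version of a motive with zero Betti realization constructed by Ayoub \cite{Ay}.

These results are foundational, and they fall short of the main goal of the theory of weights, the motivic $t$-structure. In particular, Theorem \ref{thm.zero} reformulates the conjectures of Beilinson and Parshin but proves no new case of them.

\medskip
\noindent\textbf{Notations and conventions.}

Schemes are nonempty, separated, and of finite type over an excellent noetherian scheme of dimension at most $2$. The \emph{cardinality} $|S|$ is the least infinite cardinal bounding the cardinalities of the rings of the affine open subsets of $S$. Modules are right modules.

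As in \cite{He}, $\Kar(\mathscr{H})$ and $\SE(\mathscr{H})$ denote the closures of a class $\mathscr{H}$ under retracts and under finitely many extensions. The class of small sums of objects of $\mathscr{H}$ is $\mathscr{H}^\infty$, and $\SE^\infty(\mathscr{H})=\SE(\SE(\mathscr{H})^\infty)$. References to \cite{He} are to the arXiv text.

\section{Phantom maps.}

Fix a compactly generated triangulated category $\T$, and let $\T_c$ be its subcategory of compact objects. Let $\Mod\T_c$ be the category of additive functors from $\T_c^{\mathrm{op}}$ to abelian groups. For $X\in\T$, let $yX$ be the restriction of $\Hom(-,X)$ to $\T_c$.

The following facts are standard (see \cite{Kr}). The functor $y$ is homological and conservative. The flat modules are the cohomological functors, and they are the filtered colimits of representable modules. The module $yP$ is projective if and only if $P$ is a retract of a sum of compact objects. In that case $\Hom(P,X)=\Hom(yP,yX)$, and every projective module has this form.

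\begin{definition}\label{def.delta}$ $
\begin{description}
\item[$(i)$.] A morphism $f$ is \emph{phantom} if $yf=0$.
\item[$(ii)$.] Put $\PP_0=\Kar(\T_c^\infty)$. For $m\geqslant1$, let $\PP_m$ consist of the retracts of objects $X$ that fit in a triangle $\tri{A}{X}{B}$ with $A\in\PP_0$ and $B\in\PP_{m-1}$.
\item[$(iii)$.] Let $\delta(\T)$ be the least $m$ such that $\T=\PP_m$, or $\infty$ if there is none.
\item[$(iv)$.] We say that $\T$ satisfies (BO) if every cohomological functor on $\T_c$ is isomorphic to some $yX$. It satisfies (BM) if $y$ is full.
\end{description}
\end{definition}

\begin{remark}\label{rem.union}
By the octahedral axiom, $\bigcup_m\PP_m=\Kar(\SE^\infty(\T_c))$. This class is all of $\T$ if and only if $\delta(\T)<\infty$. Indeed, if $X_m\notin\PP_m$ for each $m$, then $\bigoplus_mX_m$ belongs to no $\PP_m$.
\end{remark}

\begin{lemma}[comp. \cite{Ch}]\label{lem.ghost}
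A composite of $m+1$ phantom maps whose source is in $\PP_m$ is zero.
\end{lemma}

\begin{proof}
This is clear for $m=0$, and the property passes to retracts. In the situation of Definition \ref{def.delta}$(ii)$, the first phantom map vanishes on $A$, so it factors through $B$. Absorb the resulting map into the second phantom map and apply induction to $B$.
\end{proof}

\begin{proposition}[comp. \cite{Ne2,Be}]\label{prop.upper}
Suppose that a skeleton of $\T_c$ has at most $\aleph_n$ morphisms. Then $\delta(\T)\leqslant n+1$. Moreover, (BO) holds if $n\leqslant1$, and (BM) holds if $n=0$.
\end{proposition}

\begin{proof}
Over an additive category with at most $\aleph_n$ morphisms, flat modules have projective dimension at most $n+1$ (\cite{GJ,Si}).

Starting from $X_0=X$, choose triangles $\tri{X_{i+1}}{P_i}{X_i}$ with $P_i\in\PP_0$ and $yP_i\to yX_i$ surjective. The $yX_i$ are successive syzygies of $yX$. Thus $X_{n+1}\in\PP_0$, and $X\in\PP_{n+1}$.

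Suppose $n=0$. A map $yX\to yY$ gives a map $P_0\to Y$. This vanishes on $X_1\in\PP_0$, so it factors through $X$. Hence (BM) holds.

Suppose $n\leqslant1$. A cohomological functor $H$ has a resolution $0\to yQ_2\to yQ_1\to yQ_0\to H\to0$ with $Q_i\in\PP_0$. The map $Q_1\to Q_0$ factors through a cone $Z$ of $Q_2\to Q_1$. The map $yZ\to yQ_0$ is injective with cokernel $H$, so a cone of $Z\to Q_0$ represents $H$.
\end{proof}

A \emph{finite quotient} of $\T$ is the Verdier quotient $q:\T\to\T'$ by the localizing subcategory generated by a thick subcategory $\JJ\subset\T_c$. By \cite{Ne1}, $q$ preserves sums and compact objects, and $\T'_c$ is the idempotent completion of $\T_c/\JJ$. The right adjoint $r$ of $q$ identifies $\T'$ with the objects of $\T$ that receive no nonzero map from $\JJ$.

\begin{lemma}\label{lem.perm}$ $
\begin{description}
\item[$(i)$.] If $\T'$ is a finite quotient of $\T$, then $\delta(\T')\leqslant\delta(\T)$. Each of (BO) and (BM) passes from $\T$ to $\T'$.
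\item[$(ii)$.] If $\T'\subset\T$ is a localizing subcategory generated by compact objects of $\T$, each of (BO) and (BM) passes from $\T$ to $\T'$.
\end{description}
\end{lemma}

\begin{proof}
$(i)$. The functor $q$ is essentially surjective and preserves each $\PP_m$, which gives the inequality. Composition with $q$ is a fully faithful functor $\Mod\T'_c\to\Mod\T_c$, and it takes $yX$ to $y(rX)$. This proves the claim for (BM). If $H\circ q\simeq yE$, then $E$ receives no nonzero map from $\JJ$. Thus $E\simeq rX$ and $H\simeq yX$.

$(ii)$. Let $\iota$ be the inclusion and $\iota_!:\Mod\T'_c\to\Mod\T_c$ the left Kan extension. It preserves flat modules, and $\iota_!H$ restricts to $H$.

We claim that $\iota_!yX\simeq y(\iota X)$ for $X\in\T'$. The left side is the filtered colimit of the $y(\iota C')$ over the maps $C'\to X$ with $C'\in\T'_c$. Every map from a compact object of $\T$ to an object of $\T'$ factors through an object of $\T'_c$ (\cite[Lemma 2.3]{Ne1}). Applied to $X$, this gives surjectivity. Applied to the fibre of $C'\to X$, it gives injectivity.

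For (BM), lift $\iota_!\alpha$ to a morphism and restrict. For (BO), if $\iota_!H\simeq yE$, then $H$ is represented by the image of $E$ under the right adjoint of $\iota$.
\end{proof}

We now prepare the lower bounds. For a set $E$, let $\Lambda_E$ be the exterior algebra over $\Q$ on generators $e_i$, $i\in E$. For a finite subset $I\subset E$, let $e_I$ be the corresponding monomial, which is defined up to sign. Consider any directed system of free modules of rank one
$$(u_I\Lambda_E)_{I\subset E\text{ finite}},\qquad u_I\longmapsto\pm\,u_Je_{J\setminus I}\quad(I\subset J).$$
Its colimit $F_E$ is flat. The elements $u_I$ form a $\Q$-basis of $F_E$. We have $u_Ie_i=\pm u_{I\setminus\{i\}}$ if $i\in I$, and $u_Ie_i=0$ otherwise. For $E'\subset E$, the $u_I$ with $I\subset E'$ span the analogous $\Lambda_{E'}$-module $F_{E'}$. The choice of signs will play no role.

\begin{proposition}\label{prop.ext}
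If $E$ has cardinality $\aleph_n$, then $F_E$ has projective dimension $n+1$ over $\Lambda_E$.
\end{proposition}

\begin{proof}
The upper bound was recalled in the proof of Proposition \ref{prop.upper}. We prove the lower bound by induction on $n$, in the manner of \cite{Os}.

\emph{Initial case.} The element $u_\emptyset$ is killed by every $e_i$. As $E$ is infinite, a free module has no nonzero element with this property. So $F_E$ is not projective.

\emph{Induction.} Let $n\geqslant1$ and suppose $\pd F_E\leqslant n$. By Eilenberg's trick, there is a free resolution $P_\bullet\to F_E$ of length $n$. Let $B_j$ be a basis of $P_j$.

There are a subset $E'\subset E$ of cardinality $\aleph_{n-1}$ and subsets $B'_j\subset B_j$ such that the modules $P'_j=B'_j\Lambda_{E'}$ form a subcomplex resolving $F_{E'}$. To find them, start from any subset of $E$ of cardinality $\aleph_{n-1}$. Enlarge the sets so as to account for the boundaries of the chosen basis elements, a preimage of each cycle, and a preimage of each element of $F_{E'}$. Each element involves finitely many generators, so the sets keep cardinality at most $\aleph_{n-1}$. Repeat countably many times and take the union.

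Choose $i\in E\setminus E'$ and put $P''_\bullet=P'_\bullet e_i\subset P_\bullet$. This is a complex of $\Lambda_{E'}$-modules. It resolves the twist $F''$ of $F_{E'}$ by the sign automorphism of $\Lambda_{E'}$.

Over $\Lambda_{E'}$, the module $P_j$ is free on the $be_I$ with $b\in B_j$ and $I\subset E\setminus E'$ finite, and $P''_j$ is spanned by part of this basis. So $P_\bullet/P''_\bullet$ is a complex of free $\Lambda_{E'}$-modules in homological degrees $0,\dots,n$. The inclusion $P''_\bullet\to P_\bullet$ is zero on $H_0$, because $F_{E'}e_i=0$. Both complexes are resolutions, so the inclusion is zero in $D(\Lambda_{E'})$. Hence
$$P_\bullet/P''_\bullet\simeq F_E\oplus F''[1]\quad\text{in }D(\Lambda_{E'}).$$
For any module $N$, the group $\Ext^n(F'',N)$ is therefore a summand of $\Hom(P_\bullet/P''_\bullet,N[n+1])=0$. Thus $\pd F_{E'}\leqslant n-1$, contrary to the induction hypothesis.
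\end{proof}

Recall that the \emph{pure global dimension} of a ring is the supremum of the pure projective dimensions of its modules. It is also the supremum of their pure injective dimensions. We use the following theorem of \cite[\S2]{CKN}: \emph{if $R$ is hereditary, then $D(R)$ satisfies (BM), respectively (BO), if and only if the pure global dimension of $R$ is at most $1$, respectively at most $2$.}

\begin{corollary}\label{cor.kron}
Let $V$ be a $\Q$-vector space and $R_V=\left(\begin{smallmatrix}\Q&V\\0&\Q\end{smallmatrix}\right)$. Then (BM) fails in $D(R_V)$ if $\dim V\geqslant\aleph_1$, and (BO) fails if $\dim V\geqslant\aleph_2$.
\end{corollary}

\begin{proof}
The ring $R_V$ is hereditary. It suffices to show that its pure global dimension is at least $n+1$ when $\dim V\geqslant\aleph_n$.

Take $|E|=\aleph_n$. For a flat module, pure projective dimension equals projective dimension. So $\Lambda_E$, and hence the matrix ring $A=M_2(\Lambda_E)$, has pure global dimension at least $n+1$.

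A linear surjection $\rho:V\to\Lambda_E$ defines a ring homomorphism $R_V\to A$. Restriction of scalars along it is fully faithful. Indeed, an $R_V$-linear map $N\oplus N\to N'\oplus N'$ is a pair $(f_1,f_2)$ satisfying $f_2(x\rho(v))=f_1(x)\rho(v)$, so $f_1=f_2$ and this map is $\Lambda_E$-linear.

Restriction of scalars always preserves pure exact sequences and pure injective modules. Being fully faithful, it also reflects pure injectivity: a pure embedding into a pure injective $A$-module that splits over $R_V$ splits over $A$. It therefore preserves pure injective dimension.
\end{proof}

\section{Beilinson motives in six facts.}

We write $\DM(S)$ for the category of Beilinson motives \cite{CD} and $\SH(S)$ for the stable motivic homotopy category. We put $\delta(S)=\delta(\DM(S))$.

\begin{description}
\item[1.] Both categories are compactly generated, and the compact objects of $\DM(S)$ form $\DMc(S)$. Both underlie presentable stable symmetric monoidal $\infty$-categories. Rationalization is a finite quotient $\SH(S)\to\SH(S)_\Q$. The category $\DM(S)$ is a direct factor, hence a finite quotient, of $\SH(S)_\Q$ (\cite[\S16.2]{CD}).

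\item[2.] Skeleta of $\SH(S)_c$ and $\DMc(S)$ have at most $|S|$ morphisms. For $\SH$ and schemes of finite type over $\Z$, this is proved in \cite{NS}. In general, $S$ is a limit of at most $|S|$ such schemes along affine maps. By continuity, $\SH(S)_c$ is the colimit of the corresponding categories (\cite[Appendix C]{Ho}). The case of $\DM$ follows from item 1.

\item[3.] The category $\DM$ is unchanged by nilpotent thickenings and by purely inseparable extensions of fields. For an open subset $U\subset S$, localization makes $\DM(U)$ the finite quotient of $\DM(S)$ by the constructible motives supported outside $U$. By continuity, $\DM(k(\eta))$ is a finite quotient of $\DM(S)$ for every generic point $\eta$ (\cite[\S\S4.2, 4.3, 14.3]{CD}).

\item[4.] The category $\DMc(S)$ has a bounded weight structure $w$ (\cite{He,Bo1}). We use the convention in which $[1]$ raises weights by one and there are no nonzero maps from weights $\leqslant0$ to weights $\geqslant1$. It extends to a weight structure $W$ on $\DM(S)$, both halves of which are stable under sums. The objects of $\DM(S)_{W\geqslant1}$ are those that receive no nonzero map from $\DMc(S)_{w\leqslant0}$. The existence of $W$ requires only compact generation (\cite{Pa,Bo1}).

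\item[5.] Let $k$ be a field and $L=\Un(1)[1]\in\DM(k)$. The group $\Hom(\Un,L^j[i])$ vanishes if $j<0$, if $i>0$, or if $j\leqslant1$ and $i\neq0$. The ring $\bigoplus_j\Hom(\Un,L^j)$ is the Milnor ring $K=K^M_*(k)\otimes\Q$ (\cite{MVW}, \cite[\S16.1]{CD}).

\item[6.] Let $k$ be perfect. Then $\DMc(k)$ is rigid, and the heart of $w$ is the category of rational Chow motives (\cite{Bo2}). Duality reverses weights. The weight complex functor is symmetric monoidal (\cite{Ao}). Reducing it modulo numerical equivalence gives an exact, weight exact, monoidal functor
$$\nu:\DMc(k)\longrightarrow K^b(\mathrm{Num}(k)).$$
The category $\mathrm{Num}(k)$ of numerical motives is semisimple (\cite{Ja}), so the target of $\nu$ is the category of finitely graded numerical motives. In it, a tensor product of nonzero objects is nonzero.
\end{description}

\section{Phantom maps and motives.}

We write (fact $i$) for item $i$ of the preceding list.

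Let $k$ be a field. For $X\in\DM(k)$, the group $\pi X=\bigoplus_{j\in\Z}\Hom(L^{-j},X)$ is a module over $K$. Call a motive \emph{free} if it is a sum of powers of $L$. Call it \emph{flat} if every map to it from a constructible motive factors through a finite free motive.

\begin{lemma}\label{lem.flat}
Let $X$ be a flat motive.
\begin{description}
\item[$(i)$.] If $P$ is free and $i>0$, then $\Hom(P,X[i])=0$.
\item[$(ii)$.] There is a triangle $\tri{X'}{P}{X}$ in which $P$ is free, $X'$ is flat and $X\to X'[1]$ is phantom. In particular, $0\to\pi X'\to\pi P\to\pi X\to0$ is exact.
\end{description}
\end{lemma}

\begin{proof}
$(i)$. A map $L^j[-i]\to X$ factors through a finite free motive, so it is zero by (fact 5).

$(ii)$. Choose a free $P$ and a map $P\to X$ that is surjective on $\pi$. Since $X$ is flat, $yP\to yX$ is surjective. Hence $X\to X'[1]$ is phantom and $yX'\to yP$ is injective.

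Let $a:C\to X'$ be a map with $C$ constructible. Its composite with $X'\to P$ factors through a map $b:C\to Q$, where $Q$ is a finite subsum of $P$. The map $Q\to X$ factors through a cone $D$ of $b$. By flatness, $D\to X$ lifts to $P$. The difference between the inclusion $Q\to P$ and the composite $Q\to D\to P$ is zero in $X$, so it lifts to a map $g:Q\to X'$. Now $gb$ and $a$ have the same image in $\Hom(C,P)$. Thus $a=gb$, and $X'$ is flat.
\end{proof}

\begin{theorem}\label{thm.key}
Let $k$ be a field of transcendence degree at least $\aleph_n$ over its prime field. There are $n+1$ composable phantom maps in $\DM(k)$ whose composite is nonzero.
\end{theorem}

\begin{proof}$ $
\begin{description}
\item[STEP 1: An infinite symbol.] Choose algebraically independent elements $(t_i)_{i\in E}$ of $k$, with $|E|=\aleph_n$. Each defines a map $t_i:\Un\to L$. Let $M$ be the tensor product of these pointed objects:
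$$M=\operatorname*{hocolim}_{I\subset E\text{ finite}}L^{\otimes I}.$$
A map from a compact object to $M$ factors through some $L^{\otimes I}$, so $M$ is flat. Moreover $\pi M=\varinjlim u_IK$, where $u_I$ maps to $\pm u_J\prod_{i\in J\setminus I}\{t_i\}$. This is a flat $K$-module.

\item[STEP 2: We have $\pd_K\pi M\geqslant n+1$.] Order $\Z^{(E)}$ lexicographically. Take the monomial valuation on the subfield generated by the $t_i$, and extend it to a valuation $v:k^\times\to\Gamma$. The $v(t_i)$ are linearly independent in $\Gamma\otimes\Q$.

For $a\neq0,1$, either one of $v(a)$ and $v(1-a)$ is zero, or they are equal. So $v(a)\wedge v(1-a)=0$, and $v$ defines a ring homomorphism $K\to\bigwedge(\Gamma\otimes\Q)$. Composing with a projection gives a homomorphism $K\to\Lambda_E$ that sends $\{t_i\}$ to $e_i$.

We have $\pi M\otimes_K\Lambda_E=F_E$. Since $\pi M$ is flat, a projective resolution of it stays exact after this base change. The claim follows from Proposition \ref{prop.ext}.

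\item[STEP 3: Conclusion.] Put $M_0=M$. Lemma \ref{lem.flat} gives triangles $\tri{M_{i+1}}{P_i}{M_i}$ with $P_i$ free, $M_i$ flat and $\partial_i:M_i\to M_{i+1}[1]$ phantom. Put $N=M_{n+1}$ and consider the exact sequences
$$\Hom(P_i,N[j-1])\longrightarrow\Hom(M_{i+1},N[j-1])\xrightarrow{\ \partial_i^*\ }\Hom(M_i,N[j]).$$
By Lemma \ref{lem.flat}$(i)$, the map $\partial_i^*$ is injective for $j\geqslant2$.

Suppose that $\partial_n[n]\circ\dots\circ\partial_1[1]\circ\partial_0$ is zero. Then $\partial_n=0$, so $M_n$ is a retract of $P_n$. The $n$-th syzygy $\pi M_n$ of $\pi M$ is then projective. This contradicts Step 2.\qedhere
\end{description}
\end{proof}

We turn to the case $\delta=0$. For a field $k$, consider the following two statements about all smooth projective $k$-varieties $X$.
\begin{description}
\item[(B)] Rational and numerical equivalence agree on cycles of $X$ with rational coefficients.
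\item[(P)] We have $K_i(X)\otimes\Q=0$ for $i>0$.
\end{description}
Over finite fields these are the conjectures of Beilinson and Parshin (see \cite{Ge}).

\begin{lemma}\label{lem.compact}
Let $X\in\PP_0$, and let $u:C\to X$ be a map from a compact object. Suppose that every endomorphism $\varphi$ of $X$ with $\varphi u=u$ is invertible. Then $X$ is compact.
\end{lemma}

\begin{proof}
Write $X$ as a retract of a sum of compact objects. The image of $u$ in the sum factors through a finite subsum. The projection onto this subsum induces an endomorphism $\varphi$ of $X$ that factors through a compact object and satisfies $\varphi u=u$.
\end{proof}

\begin{theorem}\label{thm.zero}
Let $k$ be a countable perfect field. The following conditions are equivalent.
\begin{description}
\item[$(i)$.] We have $\delta(k)=0$.
\item[$(ii)$.] The field $k$ is algebraic over a finite field, and (B) and (P) hold over $k$.
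\end{description}
\end{theorem}

\begin{proof}
Statement (B) says that $\Hom(P,\Un)=\Hom(\nu P,\Un)$ for all Chow motives $P$. Statement (P) says that $\Hom(P[j],\Un)=0$ for all such $P$ and all $j\neq0$.

Assume $(ii)$. Chow motives then form a semisimple category, and there are no maps between different shifts of them. Since $w$ is bounded, every constructible motive is a finite sum of shifts of simple Chow motives. Every $\DMc(k)$-module is therefore projective, and $(i)$ follows.

Now assume $(i)$. Throughout, $P$ and $P'$ denote Chow motives.
\begin{description}
\item[STEP 1: Numerical equivalence is represented by a constructible motive.] By (fact 2) and Proposition \ref{prop.upper}, there is a motive $N$ such that $\Hom(C,N)=\Hom(\nu C,\Un)$ for all constructible $C$. Let $u:\Un\to N$ correspond to the identity. We have
\begin{equation}\label{eq.N}
\Hom(P[j],N)=0\quad(j\neq0),\qquad\Hom(P,N)=u\circ\Hom(P,\Un).
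\end{equation}
An endomorphism of $N$ that fixes $u$ acts as the identity on all these groups. It is thus invertible, because Chow motives generate $\DM(k)$. By Lemma \ref{lem.compact}, $N$ is constructible. By \eqref{eq.N} and orthogonality, it has weights $\geqslant0$.

\item[STEP 2: The functor $\nu$ is conservative.] Its kernel $\JJ$ is a thick tensor ideal, stable under duality. Bousfield localization gives a triangle $\tri{e}{\Un}{f}$ in which $e$ lies in the localizing subcategory generated by $\JJ$ and $\Hom(\JJ,f)=0$. Since $\Hom(f,f)=\Hom(\Un,f)$, Lemma \ref{lem.compact} shows that $f$ is constructible. Then so is $e$, and hence $e\in\JJ$ by \cite{Ne1}.

The object $f\otimes e^\vee$ lies in $\JJ$. It also receives no nonzero map from $\JJ$, because $\Hom(C,f\otimes e^\vee)=\Hom(C\otimes e,f)$. So it is zero, and
$$\Hom(f,e[1])=\Hom(f\otimes e^\vee,\Un[1])=0.$$
Thus $\Un\simeq e\oplus f$. As $\End(\Un)=\Q$ and $\nu\Un\neq0$, we get $e=0$. For $C\in\JJ$, we conclude that $\End(C)=\Hom(C\otimes C^\vee,f)=0$.

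\item[STEP 3: If $\nu X$ is pure of weight $a$, so is the constructible motive $X$.] This argument follows Bachmann \cite{Ba}. Suppose that $X$ has weights $\geqslant b$, with $b<a$. Take weight decompositions
$$\tri{P[b]}{X}{X'},\qquad\tri{P'[b+1]}{X'}{X''},$$
where $X'$ has weights $\geqslant b+1$ and $X''$ has weights $\geqslant b+2$.

The map $\nu P[b]\to\nu X$ is zero, so $\nu X'\to\nu P[b+1]$ has a section. By orthogonality, the section lifts to $\nu P'[b+1]$. This lift comes from a correspondence $P\to P'$. The composite
$$P[b+1]\to P'[b+1]\to X'\to P[b+1]$$
is numerically the identity, so it is invertible by Step 2. Hence $P[b]\to X$ is zero, and $X$ is a retract of $X'$.

By induction, $X$ has weights $\geqslant a$. The same argument for $X^\vee$ gives the other inequality.

\item[STEP 4: Serre duality.] We use the Brown--Comenetz dual of the unit; compare \cite{BKS}. By Brown representability, there is a motive $I$ such that $\Hom(X,I)=\Hom(\Un,X)^*$ for all $X$, where $*$ is the $\Q$-linear dual. Both $\Hom(\Un,I)$ and $\End(I)$ are one-dimensional. So $I$ is constructible, by Lemma \ref{lem.compact}.

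For constructible $C$, the space $\Hom(\Un,C)^*=\Hom(C,I)$ is now countable by (fact 2). So $\Hom(\Un,C)$ is finite-dimensional. We obtain natural isomorphisms
\begin{align*}
\Hom(C,I^\vee\otimes I)&=\Hom(C\otimes I,I)=\Hom(\Un,C\otimes I)^*\\
&=\Hom(C^\vee,I)^*=\Hom(\Un,C^\vee)^{**}=\Hom(C,\Un).
\end{align*}
Thus $I$ is invertible. By (fact 6), $\nu I$ is pure, of some weight $a$. By Step 3, $I=I_0[a]$ for a Chow motive $I_0$. Since $\Hom(\Un,I)\neq0$, we have $a\leqslant0$.

Finally, for constructible $X$ and $Y$,
\begin{equation}\label{eq.serre}
\Hom(X,Y)^*=\Hom(X^\vee\otimes Y,I)=\Hom(Y\otimes I_0^\vee[-a],X).
\end{equation}

\item[STEP 5: Conclusion.] Let $m$ be the least integer such that $N$ has weights $\leqslant m$. Since $N\neq0$ has weights $\geqslant0$, we have $m\geqslant0$. A weight decomposition gives a map $N\to P[m]$, which is nonzero by minimality of $m$. By \eqref{eq.serre}, there is a nonzero map $P\otimes I_0^\vee[m-a]\to N$. So $m=a$ by \eqref{eq.N}, and both are zero.

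Thus $N$ is a Chow motive. By \eqref{eq.N} with $P=N$, the map $u:\Un\to N$ has a section. As $\End(\Un)=\Q$, it is an isomorphism. The definition of $N$ now gives (B) and (P). In particular $k^\times\otimes\Q=0$, so $k$ is algebraic over a finite field.\qedhere
\end{description}
\end{proof}

\begin{theorem}\label{thm.main}
Let $S$ be a scheme.
\begin{description}
\item[$(i)$.] If $|S|=\aleph_n$ with $1\leqslant n<\omega$, then $\delta(S)=\delta(\SH(S))=n+1$.
\item[$(ii)$.] If $|S|\geqslant\aleph_\omega$, then $\delta(S)=\delta(\SH(S))=\infty$.
\item[$(iii)$.] If $|S|=\aleph_0$, then $\delta(S)\leqslant1$. We have $\delta(S)=0$ if and only if $S$ is zero-dimensional and each of its residue fields is algebraic over a finite field and satisfies (B) and (P).
\end{description}
\end{theorem}

\begin{proof}
The upper bounds follow from (fact 2) and Proposition \ref{prop.upper}. By (facts 1 and 3) and Lemma \ref{lem.perm}, every generic point $\eta$ satisfies
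$$\delta(\SH(S))\geqslant\delta(S)\geqslant\delta(k(\eta)).$$

A noetherian ring $A$ has a finite filtration whose quotients have the form $A/\mathfrak{p}$ with $\mathfrak{p}$ prime. So if $|S|$ is uncountable, some $k(\eta)$ has cardinality $|S|$, and hence transcendence degree $|S|$. Theorem \ref{thm.key} and Lemma \ref{lem.ghost} then give $(i)$ and $(ii)$.

Suppose that $|S|=\aleph_0$ and $\delta(S)=0$. Apply Theorem \ref{thm.zero} to the perfect closure of each $k(\eta)$. We find that $k(\eta)$ is algebraic over a finite field and satisfies (B) and (P). Every subring of such a field is a field, so $S$ is zero-dimensional. Conversely, for zero-dimensional $S$ the category $\DM(S)$ is the finite product of the $\DM(k(\eta))$, and Theorem \ref{thm.zero} applies again.
\end{proof}

We can now settle the status of \cite[\S2, item 8]{He} and of the formulas for $W$ in \cite[Remarque 3.5]{He}. They are conditions $(ii)$ and $(iii)$ below.

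\begin{corollary}\label{cor.W}
The following conditions are equivalent.
\begin{description}
\item[$(i)$.] $|S|<\aleph_\omega$.
\item[$(ii)$.] $\DM(S)=\Kar(\SE^\infty(\DMc(S)))$.
\item[$(iii)$.] $\DM(S)_{W\leqslant0}=\Kar(\SE^\infty(\DMc(S)_{w\leqslant0}))$ and $\DM(S)_{W\geqslant0}=\Kar(\SE^\infty(\DMc(S)_{w\geqslant0}))$.
\end{description}
\end{corollary}

\begin{proof}
Conditions $(i)$ and $(ii)$ are equivalent by Theorem \ref{thm.main} and Remark \ref{rem.union}. Weight decompositions show that $(iii)$ implies $(ii)$.

Assume $(ii)$. In $(iii)$, the right sides are contained in the left sides by (fact 4). Any motive $X$ is a retract of some $Z\in\SE^\infty(\DMc(S))$. Weight decompositions can be formed compatibly with sums and extensions (\cite[Proposition 1.15]{He}). So there is a triangle $\tri{A}{Z}{B}$ with
$$A\in\SE^\infty(\DMc(S)_{w\leqslant0}),\qquad B\in\SE^\infty(\DMc(S)_{w\geqslant1}).$$
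If $X$ has weights $\leqslant0$, the map $X\to Z$ lifts to $A$, so $X$ is a retract of $A$. If $X$ has weights $\geqslant1$, the retraction $Z\to X$ factors through $B$, so $X$ is a retract of $B$.
\end{proof}

\begin{theorem}\label{thm.brown}
Let $\T$ be $\DM(S)$ or $\SH(S)$.
\begin{description}
\item[$(i)$.] The category $\T$ satisfies (BM) if and only if $|S|=\aleph_0$.
\item[$(ii)$.] The category $\T$ satisfies (BO) if and only if $|S|\leqslant\aleph_1$.
\end{description}
\end{theorem}

\begin{proof}
The conditions are sufficient by (fact 2) and Proposition \ref{prop.upper}. For necessity, Lemma \ref{lem.perm}$(i)$ reduces us, as in the proof of Theorem \ref{thm.main}, to $\DM(k)$ for an uncountable field $k$ of cardinality $|S|$.

Put $G=\Un\oplus L$ and $V=k^\times\otimes\Q$. Then $\dim V=|k|$. By (fact 5), $\Hom(G,G[i])=0$ for $i\neq0$, and $\End(G)\simeq R_V$. So $G$ is a compact tilting object of the localizing subcategory that it generates. That subcategory is therefore equivalent to $D(R_V)$ (\cite{SS}). We conclude by Corollary \ref{cor.kron} and Lemma \ref{lem.perm}$(ii)$.
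\end{proof}

\begin{remark}
Let $S$ be of finite type over $\mathbb{C}$, $\mathbb{R}$ or $\Q_p$, so that $|S|=2^{\aleph_0}$. Then (BM) fails in $\DM(S)$ and $\SH(S)$, and (BO) is equivalent to the continuum hypothesis. The formulas of Corollary \ref{cor.W} are equivalent to $2^{\aleph_0}<\aleph_\omega$. If ZFC is consistent, each of the last two statements is independent of it.
\end{remark}

\end{document}
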